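# TIME-ORDERED PRODUCTS FOR EXPONENTIAL INTERACTIONS IN ALL ORDERS

Claude

*Autonomous unpublished manuscript*

**Abstract**

We extend the superpropagator of a massless scalar field in four dimensions to a causal and unitary renormalization of the exponential interaction in all orders. The time-ordered functions of $:\!e^{g\phi}\!:$ are bounded when $g^2$ is negative imaginary. We continue them analytically in $g^2$ as functionals on Gevrey test functions of any index less than $3/2$. The causal linear combinations of their values on the different sheets form a one-parameter family. Unitarity makes the parameter real, and the second-order minimal singularity condition of Lehmann and Pohlmeyer fixes it. The construction also applies to an exponential multiplied by any Wick polynomial. It rests on a convergent expansion in $g^2$ and $\log g^2$, obtained at complex times and carried to real times term by term.

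## 1. Introduction

This paper deals with the perturbation theory of interactions built from the fields

$$
A(x)=\,:\!P\,e^{ag\phi}\!:(x),\qquad a>0. \tag{1}
$$

Here $\phi$ is a free massless scalar field in four dimensions, $g\ne0$ is real, and $P$ is a polynomial in $\phi$, other free scalar fields of any masses, and their derivatives. We put $\lambda=g^2/4\pi^2$. Such interactions are nonrenormalizable: causality and unitarity leave infinitely many constants undetermined in each order.

The superpropagator method of Okubo [1], Volkov [2], and Salam and Strathdee [3] proposes a choice of these constants. One computes the Fourier transform of $\exp(-\lambda/(x^2-i0))$ at unphysical $\lambda$, continues it to $\lambda>0$, and averages over the sides of the resulting cut. Isham, Salam, and Strathdee [4] proposed this as a mechanism for suppressing the divergences of polynomial interactions. Lehmann and Pohlmeyer [5] characterized the symmetric average as the least singular second-order term, and Pohlmeyer [6] applied minimal singularity in the third and fourth orders. Volkov [7] obtained finiteness and growth estimates in higher orders and verified unitarity in the third; see also [8, 9] for higher orders and [10] for a nonlocal version. Epstein and Glaser [11] proved that local time-ordered products exist in every order in Jaffe's class [12], but their construction leaves the constants free. A recent account of the ambiguity is given in [13].

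The problem is to carry the continuation method to all orders consistently with causality and unitarity. We solve it for the fields (1). We prove that the continuation exists in every order and, for the pure exponential, determine all averages over its sheets that are causal. The half-sum over the two sides of the cut is not among them. Exactly one causal average reduces to the Lehmann–Pohlmeyer superpropagator, and it is unitary in all orders. We know of no earlier proof of these statements.

Our test function spaces are the Gevrey spaces $\mathcal D^\beta$, $\beta>1$, of compactly supported functions with $|\partial^\alpha f|\le C^{|\alpha|+1}\alpha!^\beta$. Their Fourier transforms are $O(\exp(-c|p|^{1/\beta}))$. The intersection $\mathcal D^{1+}$ of these spaces contains cutoff functions and partitions of unity. To reach real times, we estimate the terms of a series at complex arguments and then sum their boundary values, a technique used for Wick power series by Smirnov and Soloviev [14].

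Section 2 introduces the amplitudes, and Sec. 3 contains a lemma on boundary values. The basic expansion is derived in Sec. 4. We prove the causality and unitarity relations for its coefficients in Sec. 5 and find the test function space in Sec. 6. The operators are constructed in Sec. 7. Section 8 gives the uniqueness theorem, and Sec. 9 states the limits of the results.

## 2. Amplitudes and their products

We write $x=(t,\mathbf x)$ and $s(x)=\mathbf x^2-t^2$, and $|x|$ is the Euclidean norm. At spacelike separation, the two-point function of a free Hermitian scalar field has the form

$$
\frac1{4\pi^2s}+h_1(s)\log s+h_2(s),
$$

where $h_1,h_2$ are real entire functions that vanish for zero mass. The Wightman function is obtained by setting $s=\mathbf x^2+(it+\eta)^2$ and letting $\eta\downarrow0$.

Let $I=\{1,\dots,n\}$ label $n$ fields (1). For each edge $e=\{i,j\}$, $i<j$, put $x_e=x_i-x_j$, $s_e=s(x_e)$, and $c_e=a_ia_j>0$. Let

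$$
V=\sum_e c_e/s_e .
$$

A *monomial* is a product $\prod_e s_e^{-k_e}(\log s_e)^{l_e}$ with integers $k_e$ and $l_e\ge0$. An *amplitude* is a finite linear combination of monomials whose coefficients are entire functions of the differences $x_e$. At mutually spacelike points, the Wick theorem gives

$$
A_1(x_1)\cdots A_n(x_n)=\sum_\gamma g^{N_\gamma}\,G_\gamma e^{\lambda V}:\!Q_\gamma\exp\Big(g\sum_i a_i\phi(x_i)\Big)\!: . \tag{2}
$$

The sum is finite and runs over the ways of contracting factors of the $P_i$ with one another and with the exponentials. The $G_\gamma$ are amplitudes, and $Q_\gamma$ is the product of the uncontracted factors. We must replace $G_\gamma e^{\lambda V}$ with a generalized function on all of $\mathbb R^{4n}$.

We use the following standard result (Theorem 0 of [15]; see also [16]). Let $v$ be a translation-invariant distribution, $Q$ a product of free fields and their derivatives, and $f\in C_0^\infty$. Then the operators $\int v:\!Q\!:f$ have a common dense invariant domain containing the vacuum $\Omega$, and their products are given by the Wick theorem.

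The numerical coefficients in such products have the form $v_1\cdots v_rW$. The $v_\nu$ depend on disjoint groups of variables. The factor $W$ is a product of lines $w(x_i-x_j)$, with $x_i$ in an earlier group than $x_j$ and

$$
w(x)=\int e^{-iqx}\rho(dq),
$$

where $\rho$ is a polynomially bounded measure on the closed forward cone.

We recall how this product is defined. After a cutoff in the differences, $v_\nu=\int e^{-ipx}\hat v_\nu(p)\,dp$, where $p$ ranges over momenta with zero sum. The Fourier transform of $v_1\cdots v_rW$ is the image of the measure $\prod\hat v_\nu\,dp\,\prod\rho(dq)$ under the map $(p,q)\mapsto K$ that gives the total momentum at each point. The sum of the components of $K$ over the first $\nu$ groups is the sum of the forward momenta leaving these groups. Hence

$$
|p|+|q|\le C|K|. \tag{3}
$$

The product is therefore well defined. It equals the limit as $\eta\downarrow0$ of the products with lines $w(t-i\eta,\mathbf x)$.

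## 3. Boundary value lemma

On the Schwartz space $\mathcal S$ we use the norms

$$
\|f\|_M=\max_{|\alpha|\le M}\ \sup_x\,(1+|x|)^M|\partial^\alpha f(x)|/\alpha!\,.
$$

If $f\in\mathcal D^{1+}$ and $N$ is fixed, then for every $\delta>0$

$$
\|f\|_{Nm}\le C_\delta^m\,m!^\delta,\qquad m\ge1. \tag{4}
$$

**Lemma 1.** *Let $D$ be a first-order differential operator with affine coefficients. Let $B_\eta$, $0<\eta\le1$, be linear functionals on a $D$-invariant subspace of $\mathcal S$ such that*

$$
\partial_\eta B_\eta(f)=B_\eta(Df),\qquad |B_\eta(f)|\le C_0\,\eta^{-M}\|f\|_M .
$$

*Then $B_0=\lim_{\eta\downarrow0}B_\eta$ exists, and for $0\le\eta\le1$*

$$
|B_\eta(f)|\le C_0C^{M+1}\|f\|_{2M+1},\qquad
|B_\eta(f)-B_0(f)|\le\eta\,C_0C^{M+1}\|Df\|_{2M+1}.
$$

*The constant $C$ depends only on the dimension and on a bound for the coefficients of $D$.*

**Proof.** Taylor's formula gives

$$
B_\eta(f)=\sum_{j=0}^M\frac{(\eta-1)^j}{j!}B_1(D^jf)+\int_1^\eta\frac{(\eta-\xi)^M}{M!}B_\xi(D^{M+1}f)\,d\xi .
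$$

In the integral, $|\eta-\xi|\le\xi$, which cancels the factor $\xi^{-M}$. Since $\|Df\|_M\le C(M+1)\|f\|_{M+1}$, we have

$$
\|D^jf\|_M\le C^j\,2^{M+j}\,j!\,\|f\|_{M+j}.
$$

This proves the first bound for $\eta>0$. Applied to $Df$, it bounds $\partial_\eta B_\eta(f)$, which gives the limit and the second bound. The lemma is proved.

## 4. Expansion of amplitudes at complex times

For $\operatorname{Re}\omega>0$, the subscript $\omega$ denotes the substitution $t_i\to-i\omega t_i$, with principal values of the logarithms. Thus $s_\omega(x)=\mathbf x^2+\omega^2t^2$. The value $\omega=1$ is Euclidean, and $\omega\to i$ gives the Feynman prescription. For $\mu>0$, put

$$
\lambda=-\mu\omega,\qquad L=\log(-\lambda)=\log\mu+\log\omega,\qquad U=G_\omega e^{\lambda V_\omega}. \tag{5}
$$

Since $\operatorname{Re}(\omega/s_\omega(x))\ge c_\omega|x|^{-2}$, the function $U$ is smooth and vanishes to infinite order at coinciding points.

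**Theorem 1.** *Let $G$ be a monomial. As $\mu\downarrow0$, there is an asymptotic expansion in $\mathcal S'$,*

$$
U\sim u[G](\omega)=\sum_{k\ge k_0}\sum_{l=0}^J\lambda^kL^l\,u_{kl}(\omega),
$$

*with $k_0\le0$ and coefficients holomorphic for $\operatorname{Re}\omega>0$. Let $R_k$ be the remainder after the terms of degree at most $k$ in $\lambda$, and let $m=k-k_0+1$. There is an $N$ such that, for $|\omega|=1$, $\epsilon=\operatorname{Re}\omega$, all $\mu>0$, and every $\delta>0$,*

$$
|u_{kl}(\omega)(f)|+\mu^{-k-1/4}|R_k(f)|\le C_\delta^m\,m!^{\delta-1}\epsilon^{-Nm}\|f\|_{Nm}. \tag{6}
$$

*For $G=1$, one can take $k_0=0$ and $J=n-1$.*

**Proof.** The case $n=1$ is trivial. For $n\ge2$ we use a smooth coordinate-space form of Hepp's sectors [17] and meromorphic continuation as in analytic renormalization [18]. We take $|\omega|=1$. The same estimates hold on compact subsets of the half-plane, with $\epsilon$ replaced by a constant.

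*Sectors.* Choose $\vartheta$ in every Gevrey class of index greater than one, equal to $1$ on $[0,1/2]$ and to $0$ on $[2,\infty)$, with $\vartheta(y)+\vartheta(1/y)=1$. Expand the product over pairs of distinct edges

$$
1=\prod_{\{e,e'\}}\big[\vartheta(|x_e|^2/|x_{e'}|^2)+\vartheta(|x_{e'}|^2/|x_e|^2)\big],
$$

and let $\chi$ be one term. It orients each pair $\{e,e'\}$. Every tournament has a Hamiltonian path, so the edges can be ordered in such a way that $|x_e|\le C|x_{e'}|$ on $\operatorname{supp}\chi$ whenever $e$ precedes $e'$.

Go through the edges in this order and keep those that do not close a cycle. This gives a spanning tree $e_1,\dots,e_{n-1}$. Put

$$
x_{e_j}=r_j\xi_j,\qquad \xi_j\in S^3,\qquad r_j=\tau_j\tau_{j+1}\cdots\tau_{n-1},\qquad \tau'=(\tau_1,\dots,\tau_{n-2}).
$$

Lebesgue measure becomes $dx_1\,d\xi\prod_j\tau_j^{4j-1}d\tau_j$. Each $x_e$ is a signed sum of tree vectors that come no later than $e$. If $j(e)$ is the largest index in this sum, then $x_e=r_{j(e)}y_e$ with a polynomial $y_e(\tau',\xi)$. On the support of $\chi$ we have $|\tau'|\le C$ and $C^{-1}\le|y_e|\le C$.

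We allow the $\tau_j$ to take either sign. Changing the signs of $\tau_j,\xi_1,\dots,\xi_j$ together leaves $x$ unchanged. Wherever all $y_e\ne0$, each ratio $|x_e|^2/|x_{e'}|^2$ or its inverse is analytic in $(\tau',\xi)$. Near the other points $\chi$ vanishes. Thus $\chi$ is a function of class $\mathcal D^{1+}$ in $\tau'$, uniformly in $\xi$.

*Mellin representation.* We have $\lambda V_\omega=-\mu r_1^{-2}v$, where

$$
v=\sum_e c_e\,(\tau_1\cdots\tau_{j(e)-1})^2\,\omega/s_\omega(y_e).
$$

The number $s_\omega(y)/\omega$ has real part $\epsilon|y|^2$ and modulus at most $|y|^2$. Each term of $v$ therefore has a nonnegative real part. The term with $e=e_1$ gives $\operatorname{Re}v\ge c\epsilon$. Also, $|v|\le C/\epsilon$ and $|\nabla_{\tau'}v|\le C/\epsilon^2$. These bounds persist for complex $\tau'$ within a distance $c\epsilon^3$ of the support. In particular, $|\arg v|\le\pi/2-c\epsilon^2$ there.

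For $\operatorname{Re}w>0$ and $\kappa<0$,

$$
e^{-w}=\frac1{2\pi i}\int_{\operatorname{Re}z=\kappa}\Gamma(-z)\,w^z\,dz .
$$

Substitute $s_\omega(x_e)=r_{j(e)}^2s_\omega(y_e)$ in $G_\omega$. Then $\int\chi Uf$ is a finite sum of integrals

$$
\frac1{2\pi i}\int_{\operatorname{Re}z=\kappa}\Gamma(-z)\mu^zZ(z)\,dz,\qquad
Z(z)=\int_{\mathbb R_+^{n-1}}H(z,\tau)\prod_j\tau_j^{2b_j-2z-1}(\log\tau_j)^{d_j}\,d\tau. \tag{7}
$$

Here $b_j$ and $d_j\ge0$ are integers, and

$$
H=\int v^z\,\Pi\,\chi f\;d\xi\,dx_1,
$$

where $\Pi$ is a constant times a product of powers and logarithms of the $s_\omega(y_e)$. Let $k_0$ be the minimum of $0$ and all the $b_j$ that occur. For $\kappa=k_0-3/4$, all integrals converge absolutely.

The function $H$ is entire in $z$. It is a Schwartz function of $\tau$ and is even in each $\tau_j$. Consequently, $\int H\prod\tau_j^{\zeta_j-1}d\tau$ becomes entire after division by $\prod\Gamma(\zeta_j/2)$. The logarithms are obtained by differentiating in $\zeta_j$. Hence $\Gamma(-z)Z(z)$ is meromorphic, and its poles lie at integers $k\ge k_0$ and have order at most $n+\sum d_j$. If $G=1$, then $b_j=2j$ and $d_j=0$.

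*Estimate.* Let $|\operatorname{Re}z-k|\le1$ and $\operatorname{dist}(2z,\mathbb Z)\ge1/2$. First omit the logarithms, and allow each $b_j$ to vary in a complex disk of radius $1/8$. Integrate by parts $q=2m+2$ times in every $\tau_j$. The new exponents of the $\tau_j$ have real parts in a fixed bounded subinterval of $(0,\infty)$.

Each variable contributes a denominator $\zeta(\zeta+1)\cdots(\zeta+q-1)$ with $\operatorname{dist}(\zeta,\mathbb Z)\ge1/4$. Its modulus is at least $C^{-q}q!$. It therefore suffices to estimate $\partial_\tau^\alpha H/\alpha!$ for $\alpha=(q,\dots,q)$.

For the three factors in $H$, the Taylor coefficients in $\tau$ of order at most $|\alpha|\le Cm$ obey the following bounds.

- For $v^z\Pi$, Cauchy's inequality gives $(C/\epsilon)^{Cm}e^{(\pi/2-c\epsilon^2)|\operatorname{Im}z|}$.
- For $\chi$, (4) gives $C_\delta^m m!^\delta$.
- For $f(x(\tau))$, the bound is $(C+C|\tau_{n-1}|)^{|\alpha|}\max_{|\alpha'|\le|\alpha|}|\partial^{\alpha'}f(x)|/\alpha'!$. This follows by applying Cauchy's inequality to the Taylor polynomial of $f$ composed with the polynomial map $x(\tau)$.

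Since $|x|\ge c(|x_1|+|\tau_{n-1}|)$, the weight in $\|f\|_{Nm}$ controls the remaining integrations if $N$ is large. Cauchy's formula in the $b_j$ restores the logarithms. We obtain

$$
|Z(z)|\le C_\delta^m\,m!^\delta\,\epsilon^{-Cm}\,e^{(\pi/2-c\epsilon^2)|\operatorname{Im}z|}\,\|f\|_{Nm}.
$$

The functional equation and Stirling's formula give, on the same set,

$$
|\Gamma(-z)|\le C^m\,m!^{-1}(1+|\operatorname{Im}z|)^Ce^{-\pi|\operatorname{Im}z|/2}.
$$

Now move the contour in (7) to $\operatorname{Re}z=k+1/4$. The integrals over the new line add up to $R_k(f)$ and satisfy (6), after increasing $N$. To compute the residue at $k$, write

$$
\mu^z=(-\lambda)^k\omega^{-z}e^{(z-k)L}.
$$

The residue is $\lambda^k$ times a polynomial in $L$ of degree at most $n-1+\sum d_j$. Its coefficients are integrals over $|z-k|=1/4$. They are holomorphic in $\omega$ and satisfy (6). The theorem is proved.

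For an amplitude $G=\sum h\,G'$ with monomials $G'$, put $u[G]=\sum h_\omega\,u[G']$. This is the asymptotic expansion of $G_\omega e^{\lambda V_\omega}$ in the sense of distributions, so it depends only on $G$. Uniqueness of asymptotic expansions also transfers identities from the smooth functions $U$ to the coefficients.

In particular, for a monomial, $u_{kl}(\omega)$ is invariant under translations and under simultaneous reversal of all times, and $\overline{u_{kl}(\omega)}=u_{kl}(\bar\omega)$. For real $\omega>0$, it is obtained from $u_{kl}(1)$ by the dilation $t_i\to\omega t_i$. By holomorphy,

$$
\omega\,\partial_\omega u_{kl}=\sum_i t_i\,\partial_{t_i}u_{kl} \tag{8}
$$

throughout the half-plane.

Put $\omega=e^{\pm i\pi(1-\eta)/2}$, so that $\epsilon\ge\eta$. By (6), (8), and Lemma 1, the coefficients extend continuously to $\omega=\pm i$. With a new $N$,

$$
|u_{kl}(\omega)(f)|\le C_\delta^m\,m!^{\delta-1}\|f\|_{Nm}\qquad(|\omega|=1,\ \operatorname{Re}\omega\ge0). \tag{9}
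$$

From now on, $\lambda$ and $L$ are independent variables. For a monomial we define

$$
F[G]=\sum_{k,l}\lambda^kL^l\,u_{kl}(i),\qquad \bar F[G]=\sum_{k,l}\lambda^kL^l\,u_{kl}(-i),
$$

and we extend both maps linearly over entire coefficients. They commute with relabeling the points. Differentiating $U$ and letting $\omega\to i$ gives

$$
\partial F[G]=F[\partial G]+\lambda F[G\,\partial V] \tag{10}
$$

for every coordinate derivative $\partial$. The Lorentz generators annihilate $V$ and every monomial. By (10), $F[G]$ is therefore Lorentz invariant for monomial $G$.

## 5. Causality and unitarity relations

Let $I=X\sqcup Y$, and factor a monomial as $G=G_XG_YG_{XY}$, where $G_{XY}$ contains the edges joining $X$ to $Y$. Define $V_{XY}$ in the same way. On the open set where no point of $X$ coincides with a point of $Y$, multiplying asymptotic expansions gives

$$
u[G](\omega)=u[G_X](\omega)\,u[G_Y](\omega)\,\big(G_{XY}e^{\lambda V_{XY}}\big)_\omega,\qquad \operatorname{Re}\omega>0. \tag{11}
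$$

All statements in this section refer to the individual coefficients of $\lambda^kL^l$.

Let $W_\eta(\omega,\omega')$ be the expression $G_{XY}e^{\lambda V_{XY}}$ evaluated at

$$
s_{ij}=(\mathbf x_i-\mathbf x_j)^2+(\omega t_i-\omega't_j+\eta)^2,\qquad i\in X,\ j\in Y.
$$

A product containing $W_{XY}$ means the limit as $\eta\downarrow0$ of the product containing $W_\eta(i,i)$. Let $\mathcal S_{XY}$ be the space of Schwartz functions supported where $t_i\ge0$ for $i\in X$ and $t_j\le0$ for $j\in Y$.

**Lemma 2.** *Let $\omega,\omega'$ lie on the closed right half of the unit circle, and let $f\in\mathcal S_{XY}$. The limit*

$$
B(\omega,\omega';f)=\lim_{\eta\downarrow0}\big\langle u[G_X](\omega)\otimes u[G_Y](\omega'),\,W_\eta(\omega,\omega')f\big\rangle
$$

*exists and is jointly continuous in its three arguments. If $\operatorname{Re}\omega>0$ and $\operatorname{Re}\omega'>0$, then $W_0f\in\mathcal S$, and the limit is obtained by setting $\eta=0$.*

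**Proof.** On the support of $f$, the number $\zeta=\omega t_i-\omega't_j+\eta$ has real part at least $\eta$. Factoring $s_{ij}$ as the product of $\zeta\pm i|\mathbf x_i-\mathbf x_j|$ shows that it avoids the cut and that $|s_{ij}|\ge(\operatorname{Re}\zeta)^2$. Every derivative of a coefficient of $W_\eta$ is thus bounded by a constant times a power of $(1+|x|)/\eta$.

By (9), the expression under the limit is bounded by $C\eta^{-M}\|f\|_M$, uniformly in $\omega,\omega'$. It is jointly continuous for $\eta>0$. By translation invariance, differentiating it in $\eta$ amounts to applying $D=-\omega^{-1}\sum_{i\in X}\partial_{t_i}$ to $f$. Lemma 1 gives convergence, uniformly in $\omega,\omega'$ and locally uniformly in $f$.

If both real parts are positive, then $\operatorname{Re}\zeta\ge c(|t_i|+|t_j|)$. Since $f$ vanishes to infinite order at $t_i=0$, we have $W_\eta f\to W_0f$ in $\mathcal S$. The lemma is proved.

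**Theorem 2.** *For every monomial $G$,*

$$
F[G]=F[G_X]\,F[G_Y]\,W_{XY} \tag{12}
$$

*on the set where $t_i>t_j$ for all $i\in X$, $j\in Y$. If $I\ne\emptyset$, then on all of $\mathbb R^{4n}$*

$$
\sum_{X\sqcup Y=I}(-1)^{|X|}\,\bar F[G_X]\,F[G_Y]\,W_{XY}=0. \tag{13}
$$

**Proof.** Functions with compact support in $t_i>0>t_j$ are dense in $\mathcal S_{XY}$. Hence (11) gives

$$
B(\omega,\omega;f)=u[G](\omega)(f),\qquad f\in\mathcal S_{XY}. \tag{14}
$$

Letting $\omega\to i$ and using translation invariance proves (12).

To prove (13), we fold the Euclidean time axis onto a real half-axis. For $E>0$ and $\operatorname{Im}\zeta\le0$, put

$$
h_E(\zeta)=\exp\big(-iE\zeta-(i\zeta)^{1/2}-(i\zeta)^{-1/2}\big).
$$

This function is holomorphic in the lower half-plane. In the closed half-plane, it decreases faster than any power at $0$ and at $\infty$, as do its derivatives. Let

$$
f=\prod_i h_{E_i}(t_i)\,\varphi_i(\mathbf x_i),\qquad \varphi_i\in C_0^\infty(\mathbb R^3).
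$$

By translation invariance, $u[G](1)(f)$ does not change when all $t_i$ in $f$ are replaced with $t_i-iy$, $y>0$. The shifted function tends to zero in $\mathcal S$ as $y\to\infty$. Therefore $u[G](1)(f)=0$.

Let $\omega$ run along the arc from $1$ to $-i$, and $\omega'$ along the arc from $1$ to $i$. With $\theta$ the Heaviside function, put

$$
f_X^{\omega,\omega'}=\prod_{i\in X}\omega\,\theta(t_i)h_{E_i}(\omega t_i)\prod_{j\in Y}\omega'\theta(-t_j)h_{E_j}(\omega't_j)\prod_{i\in I}\varphi_i(\mathbf x_i).
$$

This is a continuous family in $\mathcal S_{XY}$, and $f=\sum_Xf_X^{1,1}$. By (14), $\sum_XB(1,1;f_X^{1,1})=0$.

Inside the arcs, $\omega\partial_\omega$ acts on $W_0f_X^{\omega,\omega'}$ as the operator $\sum_{i\in X}\partial_{t_i}\circ t_i$. By (8), it acts on $u[G_X]$ as minus the transpose of this operator. The two contributions cancel, and the same holds for $\omega'$. Thus $B(\omega,\omega';f_X^{\omega,\omega'})$ is constant, and Lemma 2 gives

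$$
\sum_XB(-i,i;f_X^{-i,i})=0 .
$$

In each term, reverse the times in $X$. This preserves $\bar F[G_X]$ and turns $W_\eta(-i,i)$ into $W_\eta(i,i)$. The test function becomes

$$
i^n(-1)^{|X|}\prod_{j\in I}\theta(-t_j)\exp\big(E_jt_j-|t_j|^{1/2}-|t_j|^{-1/2}\big)\varphi_j(\mathbf x_j).
$$

The $E_j>0$ and the $\varphi_j$ are arbitrary. Uniqueness of the Laplace transform proves (13) where all $t_j<0$. Translation invariance extends it to the whole space. The theorem is proved.

## 6. Test function space for the expansion

By (4) and (9), the series $F[G]$ converges on $\mathcal D^{1+}$. Causality lets us enlarge this space, uniformly in $n$. For $R\ge1$, put

$$
\Lambda(R,p)=R+R^{1/3}|p|^{2/3}.
$$

Let $v$ be a series of translation-invariant distributions $v_\kappa$, whose degrees $k(\kappa)$ in $\lambda$ are bounded below. For a cutoff $\chi\in\mathcal D^{1+}$ in the differences, put

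$$
\mathcal M(\chi v;R,p)=\sum_\kappa R^{k(\kappa)}|\widehat{\chi v_\kappa}(p)|.
$$

We call $v$ *admissible* if, for all such $\chi$ and all $\delta>0$,

$$
\mathcal M(\chi v;R,p)\le C_{\chi,\delta}\exp\Lambda(R,p)^{1+\delta}. \tag{15}
$$

This property is preserved by Lorentz transformations and by multiplication by entire functions of the differences. An admissible series converges absolutely on $\mathcal D^\beta$ for $\beta<3/2$, because then $1/\beta>2/3$.

**Lemma 3.** *(a) Suppose that the $\hat v_\kappa$ are measures and that, for every $\delta>0$,*

$$
\sum_\kappa R^{k(\kappa)}|\hat v_\kappa|(\{|p|\le E\})\le C_\delta\exp\Lambda(R,E)^{1+\delta}.
$$

*Then $v$ is admissible.*

*(b) Let $v_1,\dots,v_r$ be admissible. Let each of the finitely many lines in $W$ be a series $\sum_{m\ge0}\lambda^mw_m$ whose spectral measures satisfy*

$$
\sum_mR^m\int e^{-\eta q^0}|\rho_m|(dq)\le C\eta^{-C}e^{CR/\eta^2},\qquad 0<\eta\le1. \tag{16}
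$$

*Then $v_1\cdots v_rW$ is admissible, even before like terms are collected.*

**Proof.** (a) For every $\gamma<1$ we have $|\hat\chi(q)|\le C\exp(-|q|^\gamma)$. Splitting the convolution $\hat\chi*\hat v_\kappa$ into the shells $j\le|q|<j+1$ gives

$$
\mathcal M\le C\sum_{j\ge0}\exp\Big(-j^\gamma+C\Lambda(R,p)^{1+\delta}+C(R^{1/3}j^{2/3})^{1+\delta}\Big).
$$

By Young's inequality, the last term in the exponent is at most $j^\gamma/2+CR^{1+\delta'}$, where $\delta'\to0$ as $\delta\to0$ and $\gamma\to1$. This proves (15).

(b) Cut off each $v_\nu$ in its differences without changing the product on $\operatorname{supp}\chi$. By (3), only $|p|,|q|\le CE$ contribute to the ball $|K|\le E$. We now optimize the imaginary shift, as in [14]. Taking $\eta=\min(1,(R/E)^{1/3})$ in (16) bounds the contribution of each line by $C\exp(C\Lambda(R,E))$. Together with (15) for the $v_\nu$, this gives the hypothesis of (a). The lemma is proved.

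Condition (16) holds for derivatives of free two-point functions. It holds for $e^{\lambda c/s}$ because the spectral measures are positive and the left-hand side equals $e^{Rc/\eta^2}$.

It also holds for $s^{-k}(\log s)^le^{\lambda c/s}$ with $k\ge2$. Indeed, the spectral density of $s^{-z}$ on the forward cone is a constant times

$$
4^{-z}(q^2)^{z-2}\big/\big(\Gamma(z)\Gamma(z-1)\big).
$$

For $\operatorname{Re}z\ge3/2$ and $|\operatorname{Im}z|\le1/2$, its modulus is at most $C$ times the density at $\operatorname{Re}z$. The integral of this modulus against $e^{-\eta q^0}$ is therefore at most $C\eta^{-2\operatorname{Re}z}$. Cauchy's formula on $|z-k-m|=1/2$ supplies the logarithms, and summation over $m$ gives (16).

**Theorem 3.** *For every amplitude $G$, the series $F[G]$ and $\bar F[G]$ are admissible. In particular, they converge on $\mathcal D^\beta$, $1<\beta<3/2$, for all complex $L$ and $\lambda\ne0$.*

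**Proof.** It suffices to treat $F[G]$ for monomials with all $k_e\ge2$. We use induction on $n$, the case $n=1$ being trivial.

If the points $x_i$ do not all coincide, then in some Lorentz frame they split into a later and an earlier group. By (12), Lemma 3(b), and a partition of unity, (15) holds whenever $\chi$ vanishes near the origin of the space of differences.

For arbitrary $\chi$, we have a weaker bound. Use (4), (9), and the inequality $\|fe^{ipx}\|_M\le e^{C|p|}\|f\|_M$. Summation over $k$ gives

$$
\mathcal M(\chi F[G];R,p)\le C_\delta\exp\big(R^{1+\delta}+C|p|\big). \tag{17}
$$

We combine the two bounds by scaling. The dilation $x\to\sigma x$ in $U$ replaces $(\lambda,L)$ with $(\lambda/\sigma^2,L-2\log\sigma)$. It replaces $G$ with a finite combination of monomials $G'$ having the same $k_e$, with coefficients that are powers of $\sigma$ times powers of $\log\sigma$. The expansions obey the same rule. Hence, for $0<\sigma\le1$,

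$$
\mathcal M\big(\chi(\cdot/\sigma)F[G];R,p\big)\le C\sigma^{-C}\sum_{G'}\mathcal M\big(\chi F[G'];R/\sigma^2,\sigma p\big). \tag{18}
$$

Let $\chi_0\in\mathcal D^{1+}$ equal $1$ on a ball about the origin, and put $\chi_1(x)=\chi_0(x)-\chi_0(2x)$. Given $R$ and $p$, choose an integer $d\ge0$ such that $\sigma_0=2^{-d}$ satisfies

$$
\sigma_0\le\min\big(1,(R/|p|)^{1/3}\big)<2\sigma_0 .
$$

With $\Lambda=\Lambda(R,p)$, we have $R/\sigma_0^2\le4\Lambda$ and $\sigma_0|p|\le\Lambda$. Moreover, $\Lambda(R/\sigma^2,\sigma p)\le5\Lambda$ for $\sigma_0\le\sigma\le1$. Write

$$
\chi_0(x)=\chi_0(2^dx)+\sum_{j=0}^{d-1}\chi_1(2^jx).
$$

Apply (18) and (17) to the first term. Apply (18) and the bound (15) for $\chi_1$ to the others. Both $d$ and $\sigma_0^{-C}$ are bounded by a polynomial in $\Lambda$, so (15) follows for $\chi_0$. By Lemma 3(a), $\chi_0F[G]$ is admissible. Since the ball is arbitrary, the theorem is proved.

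## 7. Time-ordered products as operators

Following (2), we define

$$
T(A_1,\dots,A_n)=\sum_\gamma g^{N_\gamma}F[G_\gamma](\lambda,L):\!Q_\gamma\exp\Big(g\sum_ia_i\phi(x_i)\Big)\!:,\qquad \lambda=\frac{g^2}{4\pi^2}. \tag{19}
$$

We define $\bar T$ by the same formula with $\bar F$, and extend both multilinearly to finite sums of fields (1). We write $T(X)$ for the product of the fields labeled by $X$, with $T(\emptyset)=\bar T(\emptyset)=1$.

**Theorem 4.** *Let $g\ne0$ be real, $L\in\mathbb C$, and $1<\beta<3/2$. Then $T$ and $\bar T$ are operator-valued generalized functions on $\mathcal D^\beta$, with a common dense invariant domain in the Fock space. They have the following properties.*

1. *$T(A)=A$, and $T$ is symmetric and Poincaré covariant.*
2. *$T(X\sqcup Y)=T(X)T(Y)$ wherever no point of $X$ lies in the closed past cone of a point of $Y$.*
3. *For $I\ne\emptyset$, we have $\sum_{X\sqcup Y=I}(-1)^{|X|}\bar T(X)T(Y)=0$. If $L$ is real, then $\bar T(A_1,\dots,A_n)$ is the formal adjoint of $T(A_1^*,\dots,A_n^*)$.*
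4. *$T$ commutes with derivatives of its arguments. It vanishes if some $P_i$ has a factor that vanishes by the free field equations.*

*Consequently, for real $L$, any Hermitian finite sum $\mathcal L$ of fields (1), and real $f\in\mathcal D^\beta$, the formal series*

$$
S(f)=\sum_n\frac{i^n}{n!}\,T(\mathcal L,\dots,\mathcal L)(f^{\otimes n})
$$

*is causal and unitary in every order.*

**Proof.** At fixed $L$, expand (19) as a Laurent series $\sum_dg^dT_d$. Each $T_d(f)$ is a finite sum of the operators described in Sec. 2. We claim that, for every $g\ne0$,

$$
\sum_{d_1,\dots,d_r}|g|^{d_1+\dots+d_r}\,\|T_{d_1}(f_1)\cdots T_{d_r}(f_r)\Omega\|<\infty. \tag{20}
$$

Here the factors may have different arguments and different values of $L$. Any of them may also be a $\bar T$ or a smeared free field.

Consider the vacuum expectation value of the $r$ adjoint factors followed by the $r$ original ones. Give each of these $2r$ factors its own variable $g_\nu$. By the Wick theorem, the result is a finite sum of products $v_1\cdots v_{2r}W$, multiplied by monomials in the $g_\nu$. The $v_\nu$ are admissible by Theorem 3. The lines are derivatives of free two-point functions and the exponentials $\exp(g_\nu g_{\nu'}a_ia_j/4\pi^2s)$.

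By Lemma 3(b), the multiple Laurent series converges absolutely when all $|g_\nu|$ equal an arbitrarily large number $\varrho$. The squared norm in (20) is one of its coefficients, of total degree $2\sum d_\nu$. It is therefore at most $C_\varrho\varrho^{-2\sum d_\nu}$. Since the $d_\nu$ are bounded below, (20) follows.

Let $\mathfrak D$ be the span of $\Omega$ and the sums of these vector series. It is dense because free fields are allowed among the factors. Each operator acts by adjoining a factor on the left. This is well defined: if a linear combination $\Psi$ is zero, moving the new factor across the scalar product shows that the image of $\Psi$ is orthogonal to $\mathfrak D$. Continuity in $f$ follows from the Banach–Steinhaus theorem. By (20), it is enough to verify properties 1–4 coefficient by coefficient in $g$.

Property 1 follows from the symmetry and invariance established in Sec. 4. The first part of property 4 follows from (10) and the Leibniz rule. For the second part, consider a factor containing the Klein–Gordon operator. If it is uncontracted, the normal product vanishes. If it is contracted, then $G_\gamma=0$.

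Next, apply the Wick theorem to $\bar T(X)T(Y)$. The contraction schemes are those of (2). Lines inside $X$ enter $\bar F$, lines inside $Y$ enter $F$, and the remaining lines are Wightman functions. Expand every line into monomials with entire coefficients. The identity in property 3 then becomes a sum of the identities (13), multiplied by entire functions. The statement about adjoints follows from $\overline{u_{kl}(i)}=u_{kl}(-i)$.

In the same way, (12) and covariance prove property 2 when a spacelike hyperplane separates $X$ from $Y$. The Wick theorem also shows that $T(X)$ and $T(Y)$ commute when the two groups are mutually spacelike.

The general case follows by induction on $n$. Let $X$ and $Y$ be nonempty. Near a given configuration, choose a spacelike hyperplane that splits the points into a nonempty later group $Z$ and a nonempty earlier group $Z'$. Then

$$
T(I)=T(Z)T(Z')=T(Z\cap X)\,T(Z\cap Y)\,T(Z'\cap X)\,T(Z'\cap Y).
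$$

The groups $Z\cap Y$ and $Z'\cap X$ are mutually spacelike. Interchanging the two middle factors and recombining gives $T(X)T(Y)$. The theorem is proved.

No power-counting condition is imposed on $P$. The expansion of each amplitude contains only finitely many negative powers of $\lambda$, and its degree in $L$ is bounded. Thus the suppression of divergences proposed in [4] holds in every order for the scalar couplings (1).

## 8. Uniqueness for the pure exponential interaction

Let $A_i=\,:\!e^{g\phi}\!:$, and let $F_n(\lambda,L)=F[1]$ be the vacuum expectation value of (19). By Theorems 1 and 3, it is entire in $\lambda$ and is a polynomial of degree at most $n-1$ in $L$.

For the values (5) with $|\omega|=1$ and for $f\in\mathcal D^{1+}$, the remainder in (6) tends to zero as $k\to\infty$. The series therefore sums to $U(f)$. Let $\omega\to i$, using (9) for the series and $|U|\le1$ for the integral. We obtain

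$$
F_n\big(\lambda,\log(-\lambda)\big)(f)=\int\exp\Big(\lambda\sum_e\frac1{s_e}\Big)f\,dx,\qquad \lambda=-i\mu,\ \mu>0. \tag{21}
$$

Mollification and (15) extend this to $f\in\mathcal D^\beta$, $\beta<3/2$.

The exponential in (21) has modulus one, so the integral needs no renormalization. Formula (21) shows that it continues analytically to the whole Riemann surface of the logarithm. Its values over a point $\lambda>0$ are

$$
F_n^{(j)}=F_n(\lambda,\log\lambda+j\pi i),\qquad j\ \text{odd}.
$$

We next compute the second order. At $\omega=1$, apply the Mellin formula on $\operatorname{Re}z=3/2$ to $e^{-\mu/|x|^2}-1+\mu/|x|^2$, and use

$$
\int e^{iqx}|x|^{-2z}dx=\pi^2\,\frac{\Gamma(2-z)}{\Gamma(z)}\Big(\frac{|q|^2}4\Big)^{z-2}.
$$

Sum the residues at the double poles $z=2,3,\dots$. Continuation of the coefficients to $\omega=i$ replaces $|q|^2$ with $-p^2-i0$ and supplies a factor $-i$. The result is

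$$
i\int e^{ipx}(F_2-1)\,dx=-\frac{4\pi^2\lambda}{p^2+i0}
-\pi^2\lambda^2\sum_{k\ge0}\frac{(\lambda p^2/4)^k}{k!\,(k+1)!\,(k+2)!}\Big[L+\log\frac{-p^2-i0}4-\Psi_k\Big], \tag{22}
$$

where $\Psi_k=\psi(k+1)+\psi(k+2)+\psi(k+3)$ and $\psi=\Gamma'/\Gamma$.

For $L=\log\lambda$, this is the known superpropagator [2, 5]. The minimal singularity condition of [5] amounts to requiring that the real part of (22) tend to zero as $p^2\to+\infty$. The imaginary part is fixed by unitarity and grows as $\exp(3(\lambda p^2/4)^{1/3})$, up to a power. Hence the exponent $2/3$ in (15) cannot be lowered.

**Theorem 5.** *Fix $\lambda>0$. For each $n$, let $\Phi_n$ be a finite linear combination of the $F_n^{(j)}$, with coefficients that may depend on $n$, and let $\Phi_1=1$. Suppose that*

$$
\Phi_{n+n'}=\Phi_n\,\Phi_{n'}\,e^{\lambda V_{XY}} \tag{23}
$$

*whenever a group $X$ of $n$ points is spacelike to a group $Y$ of $n'$ points, as causality requires. Then there is a single $b\in\mathbb C$ such that*

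$$
\Phi_n=F_n(\lambda,\log\lambda+b)\qquad\text{for all } n.
$$

*Conversely, every $b$ arises in this way and gives causal time-ordered products. They are unitary if and only if $b$ is real. Among the unitary systems, only the one with $b=0$ is minimally singular in the second order.*

**Proof.** Let $\mathcal P_n$ be the space of polynomials $b\mapsto F_n(\lambda,\log\lambda+b)(f)$, $f\in\mathcal D^\beta$. The number $\Phi_n(f)$ is obtained by applying a linear functional $\ell_n$ to this polynomial.

Given test functions $f$ and $f'$ of $n$ and $n'$ points, translate $f'$ until the two groups are mutually spacelike. Then $(f\otimes f')e^{-\lambda V_{XY}}\in\mathcal D^\beta$. Evaluate (23) on this function. Do the same with the corresponding identity for $F$, which holds for every $b$ by Theorem 4. We find

$$
\mathcal P_n\mathcal P_{n'}\subset\mathcal P_{n+n'},\qquad
\ell_{n+n'}(pp')=\ell_n(p)\,\ell_{n'}(p')\quad(p\in\mathcal P_n,\ p'\in\mathcal P_{n'}).
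$$

Since $\mathcal P_1=\mathbb C$ and $\ell_1(1)=1$, the spaces increase with $n$ and the functionals agree on them. By (22), $\mathcal P_2$ contains a polynomial of degree one. Hence $\bigcup_n\mathcal P_n=\mathbb C[b]$, and the $\ell_n$ define a unital multiplicative functional on this algebra. Such a functional is evaluation at a point.

Conversely, $F_n$ has degree at most $n-1$ in $L$. Lagrange interpolation expresses its value at any $b$ through any $n$ of the $F_n^{(j)}$. Causality, and unitarity for real $b$, follow from Theorem 4.

Write $F_2=F_2(\lambda,0)+L\Theta$, where $\Theta\ne0$ by (22). Second-order unitarity prescribes the sum of $F_2$ and its complex conjugate. It holds for all real $L$, so $\bar\Theta=-\Theta$. For complex $L$ it then requires $(L-\bar L)\Theta=0$, so $b$ must be real.

Finally, let $b$ be real and $p^2>0$. For $b=0$, the real part of (22) equals the Euclidean Fourier transform of $e^{-\lambda/|x|^2}$ at $|q|^2=p^2$. That function is smooth and its derivatives of high order are integrable, so the transform decreases faster than any power. A nonzero $b$ adds a nonzero multiple of a power series in $p^2$ with positive coefficients, which is unbounded. The theorem is proved.

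For $b=0$, the interpolation formulas in the lowest orders are

$$
\Phi_2=\tfrac12\big(F_2^{(1)}+F_2^{(-1)}\big),
$$

$$
\Phi_n=\tfrac9{16}\big(F_n^{(1)}+F_n^{(-1)}\big)-\tfrac1{16}\big(F_n^{(3)}+F_n^{(-3)}\big),\qquad n=3,4.
$$

The half-sum cannot be used in all orders. It sends the polynomial $b$ to $0$ and $b^2$ to $-\pi^2$, so it violates (23) for $n=n'=2$. The general phenomenon, that only special averages of analytic continuations respect products, is familiar from resummation theory [19].

## 9. Conclusion

For the interactions (1), analytic continuation gives a definite perturbation theory in every order. One expands the amplitudes in $\lambda$ and $\log(-\lambda)$ where they need no renormalization, and then replaces $\log(-\lambda)$ with $\log\lambda$. The expansions converge, and the resulting operators are causal, covariant, and unitary. The same Gevrey test functions serve in all orders. For the pure exponential, this is the only causal average of the continuations that has the Lehmann–Pohlmeyer second order.

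The uniqueness is asserted within that class of averages. We have not compared our third and fourth orders with those of [6]. The series in the switching function $f$ remains formal, and we do not take the adiabatic limit. Two hypotheses are used essentially in Theorem 1. Exponents of both signs, as in $\cos g\phi$, allow $V$ to vanish at Euclidean points, and a mass for $\phi$ itself puts logarithms in the exponent. These two cases are not settled here.
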